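\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Symmetrization via sets of levels]{Pointwise Symmetrization Inequalities via sets of levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mart\'{\i}n and Milman
that, on a metric probability space, the isoperimetric inequality is
equivalent to the Ledoux, Maz'ya, P\'{o}lya-Szeg\"{o} and oscillation
inequalities.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An isoperimetric inequality $\mu^{+}(A)\geq I(\mu(A))$ on a metric probability
space $(\Omega,d,\mu)$ limits how fast the decreasing rearrangement of a
function can fall. Mart\'{\i}n and Milman \cite[Theorem 1]{MM} showed that it
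is equivalent to each of four functional inequalities, among them the
oscillation inequality
\[
f_{\mu}^{\ast\ast}(t)-f_{\mu}^{\ast}(t)\leq\frac{t}{I(t)}|\nabla f|_{\mu}^{\ast\ast}(t)
\]
and a P\'{o}lya-Szeg\"{o} principle valid for all rearrangement invariant
norms at once. Their treatment of Poincar\'{e} inequalities, concentration and
transference is built on this theorem.

Most of the proof in \cite{MM} is spent on passing from Ledoux's inequality to
the inequalities that involve $(-f_{\mu}^{\ast})^{\prime}$. One (i) truncates
$f$ between two levels, (ii) shows by an $\varepsilon$--$\delta$ argument that
$f_{\mu}^{\ast}$ is locally absolutely continuous, (iii) uses this fact,
together with a lemma on the flat parts of $f_{\mu}^{\ast}$, to change
variables, and (iv) goes from intervals to finite unions of intervals, and
then by a limiting process to measurable sets. Later accounts, such as
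\cite[Section 7]{MMsurvey} and \cite[Theorem 8]{MO}, follow essentially the
same plan.

In this note we replace these four steps by one inequality: for every Borel
set $E\subset(0,1)$,
\begin{equation}
\int_{E}I\,d(-f_{\mu}^{\ast})\leq\int_{0}^{m(E)}|\nabla f|_{\mu}^{\ast}(s)\,ds, \label{main}
\end{equation}
where $m$ is Lebesgue measure and $d(-f_{\mu}^{\ast})$ is a Stieltjes measure.
No regularity of $f_{\mu}^{\ast}$ is needed to state or to prove (\ref{main}).
If $m(E)=0$, it says that $f_{\mu}^{\ast}$ is locally absolutely continuous.
The supremum over $m(E)=t$ is the P\'{o}lya-Szeg\"{o} inequality.

The proof of (\ref{main}) rests on two observations. First, the argument by
which Bobkov and Houdr\'{e} \cite{BH} prove the co-area inequality works just
as well on an arbitrary closed set of levels as on the whole half line.
Second, $d(-f_{\mu}^{\ast})$ is the image of Lebesgue measure under the
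distribution function $\mu_{f}$. Thus $E$ corresponds to the set of levels
$\mu_{f}^{-1}(E)$, and, once countably many levels are discarded, $|f|$ takes
values there on a set of measure at most $m(E)$.

The remaining implications are arranged so that they need neither integration
by parts nor the continuity of rearrangements in $L^{1}$. We prove the co-area
inequality and the approximation of sets that we use, both of which are quoted
in \cite{MM}, so that only textbook measure theory is taken for granted. The
constants are those of \cite{MM}. We do not need $\Omega$ to be connected,
$\mu$ to be non-atomic, $I$ to be symmetric, or $|\nabla f|$ to vanish a.e. on
the level sets of $f$.

Section \ref{secc:back} fixes the notation and proves the co-area inequality.
The theorem is stated and proved in Section \ref{secc:main}. In Section
\ref{secc:notes} we record where the ingredients come from.

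\section{Background\label{secc:back}}

Throughout, $(\Omega,d)$ is a metric space and $\mu$ is a Borel probability
measure on it. The \textbf{Minkowski content} of a Borel set $A$ is
\[
\mu^{+}(A)=\liminf_{h\downarrow0}\frac{\mu(A_{h})-\mu(A)}{h},\qquad A_{h}=\{x:d(x,A)<h\}.
\]
As in \cite{MM}, $Lip(\Omega)$ denotes the class of real functions that are
Lipschitz on every ball. The \textbf{modulus of the gradient} of $f\in
Lip(\Omega)$ is the Borel function
\[
|\nabla f|(x)=\limsup_{y\rightarrow x}\frac{|f(x)-f(y)|}{d(x,y)},
\]
taken to be $0$ at isolated points. It depends only on the values of $f$ near
$x$. Moreover, $|\nabla|f||\leq|\nabla f|$ and $|\nabla\min\{f,g\}|\leq
\max\{|\nabla f|,|\nabla g|\}$.

We call $I:[0,1]\rightarrow[0,\infty)$ \textbf{admissible} if it is
continuous, concave, positive on $(0,1)$, and $I(0)=I(1)=0$. The isoperimetric
estimators of \cite{MM} are the admissible functions that are symmetric about
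$1/2$ and satisfy
\begin{equation}
\mu^{+}(A)\geq I(\mu(A))\quad\text{for all Borel sets }A\subset\Omega. \label{isop}
\end{equation}

\subsection{Rearrangements}

For a Borel function $f:\Omega\rightarrow\mathbb{R}$, $r\geq0$ and $0<s<1$, let
\begin{gather*}
\mu_{f}(r)=\mu\{|f|>r\},\qquad f^{\ast}(s)=\inf\{r\geq0:\mu_{f}(r)\leq s\},\\
f^{\ast\ast}(s)=\frac{1}{s}\int_{0}^{s}f^{\ast}(z)\,dz.
\end{gather*}
We drop the subscript $\mu$ from now on: functions on $\Omega$ are rearranged
with respect to $\mu$, and functions on $(0,1)$ with respect to $m$. We use
the following standard facts (cf. \cite[Chapter 2]{BS}). The function
$f^{\ast}$ is finite, non-increasing and right-continuous, it has the same
distribution as $|f|$, and
\begin{gather}
s<\mu_{f}(r)\iff r<f^{\ast}(s),\label{inverse}\\
\mu\{|f|>f^{\ast}(s)\}\leq s\leq\mu\{|f|\geq f^{\ast}(s)\}. \label{squeeze}
\end{gather}
For Borel functions $g$ on $\Omega$ and $\varphi$ on $(0,1)$, and Borel sets
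$G\subset\Omega$,
\begin{equation}
\int_{G}|g|\,d\mu\leq\int_{0}^{\mu(G)}g^{\ast}\,ds,\qquad
\int_{0}^{t}\varphi^{\ast}\,ds=\sup_{m(E)=t}\int_{E}|\varphi|\,ds. \label{hl}
\end{equation}

Let $d(-f^{\ast})$ be the measure on $(0,1)$ that gives mass $f^{\ast
}(a)-f^{\ast}(b)$ to $(a,b]$. By (\ref{inverse}), $\mu_{f}^{-1}((a,b])=[f^{\ast
}(b),f^{\ast}(a))$. Hence $d(-f^{\ast})$ is the restriction to $(0,1)$ of the
image of $m$ under $\mu_{f}$, and so
\begin{equation}
\int_{E}I\,d(-f^{\ast})=\int_{\mu_{f}^{-1}(E)}I(\mu_{f}(r))\,dr
\quad\text{for all Borel sets }E\subset(0,1). \label{change}
\end{equation}

\subsection{The co-area inequality on a set of levels}

\begin{lemma}
\label{coarea}Let $I$ be admissible and satisfy (\ref{isop}). Then, for every
$f\in Lip(\Omega)$ and every Borel set $B\subset(0,\infty)$,
\begin{equation}
\int_{B}I(\mu_{f}(r))\,dr\leq\int_{\{|f|\in B\}}|\nabla f|\,d\mu. \label{levels}
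\end{equation}
\end{lemma}

\begin{proof}
The measure $I(\mu_{f}(r))\,dr$ is inner regular, so we may take $B$ compact.

Suppose first that $f\geq0$ is Lipschitz on all of $\Omega$, with constant
$L$. Let $f_{h}(x)=\sup\{f(y):d(x,y)<h\}$. Then $\{f_{h}>r\}=\{f>r\}_{h}$, and
Fubini's theorem gives
\[
\int_{B}\frac{\mu(\{f>r\}_{h})-\mu\{f>r\}}{h}\,dr
=\int_{\Omega}\frac{m\big(B\cap[f(x),f_{h}(x))\big)}{h}\,d\mu(x).
\]
Let $h\rightarrow0$ along a sequence. By (\ref{isop}), the integrand on the
left has lower limit at least $I(\mu_{f}(r))$. The integrand on the right is
at most $(f_{h}(x)-f(x))/h$, so it is bounded by $L$ and has upper limit at
most $|\nabla f|(x)$. If $f(x)\notin B$, it vanishes for small $h$, because
$B$ is closed. Fatou's lemma, applied on each side, yields (\ref{levels}).

For general $f$, fix $x_{0}\in\Omega$ and set
\[
g_{n}=\min\{|f|,(n-d(\cdot,x_{0}))_{+}\},\qquad F_{n}=\{|f|+d(\cdot,x_{0})\geq n\}.
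\]
Each $g_{n}$ is bounded, Lipschitz on balls and zero outside a ball, hence
Lipschitz on $\Omega$. Off the closed set $F_{n}$ we have $g_{n}=|f|$, and so
$|\nabla g_{n}|\leq|\nabla f|$. At a point of $F_{n}$, either $g_{n}<|f|$ and
$|\nabla g_{n}|\leq1$, or $g_{n}=|f|$ and $|\nabla g_{n}|\leq|\nabla f|+1$.
Therefore, by the first case,
\[
\int_{B}I(\mu_{g_{n}}(r))\,dr\leq\int_{\{g_{n}\in B\}}|\nabla g_{n}|\,d\mu
\leq\int_{\{|f|\in B\}}|\nabla f|\,d\mu+\mu(F_{n}).
\]
Since $\mu(F_{n})\rightarrow0$ and $\mu_{g_{n}}\uparrow\mu_{f}$, Fatou's lemma
completes the proof.
\end{proof}

\section{Symmetrization using sets of levels and Isoperimetry\label{secc:main}}

The following statement contains \cite[Theorem 1]{MM}; Remark \ref{compare}
below compares the two formulations.

\begin{theorem}
\label{teomain}Let $I$ be admissible. The following are equivalent. In
particular, all of them are true when $I$ is an isoperimetric estimator.

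\begin{enumerate}
\item Isoperimetric inequality: $\mu^{+}(A)\geq I(\mu(A))$ for every Borel set
$A\subset\Omega$.

\item Ledoux's inequality: for every $f\in Lip(\Omega)$,
\begin{equation}
\int_{0}^{\infty}I(\mu_{f}(r))\,dr\leq\int_{\Omega}|\nabla f|\,d\mu. \label{ledo}
\end{equation}

\item Maz'ya's inequality: for every $f\in Lip(\Omega)$, $f^{\ast}$ is locally
absolutely continuous on $(0,1)$, and
\begin{equation}
(-f^{\ast})^{\prime}(s)I(s)\leq\frac{d}{ds}\int_{\{|f|>f^{\ast}(s)\}}|\nabla f|\,d\mu\label{maz}
\end{equation}
for a.e. $s$ at which the integral is finite.\footnote{Elsewhere the right
hand side is undefined. We shall prove the integrated form (\ref{mazint}),
which requires no finiteness assumption.}

\item P\'{o}lya-Szeg\"{o}'s inequality: for every $f\in Lip(\Omega)$,
$f^{\ast}$ is locally absolutely continuous on $(0,1)$, and
\begin{equation}
\int_{0}^{t}\big((-f^{\ast})^{\prime}I\big)^{\ast}(s)\,ds\leq\int_{0}^{t}|\nabla f|^{\ast}(s)\,ds,\qquad0<t\leq1. \label{ps}
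\end{equation}

\item Oscillation inequality: for every $f\in Lip(\Omega)$,
\begin{equation}
f^{\ast\ast}(t)-f^{\ast}(t)\leq\frac{t}{I(t)}|\nabla f|^{\ast\ast}(t),\qquad0<t<1. \label{osc}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
$\mathbf{(1)\Rightarrow(4).}$ Given a Borel set $E\subset(0,1)$, let
\[
B=\{r>0:\ \mu_{f}(r)\in E,\ \mu\{|f|=r\}=0\}.
\]
This set differs from $\mu_{f}^{-1}(E)$ by countably many points. If $f^{\ast
}(s)\in B$, the two outer terms of (\ref{squeeze}) are equal, so that
$s=\mu_{f}(f^{\ast}(s))\in E$. Consequently,
\[
\mu\{|f|\in B\}=m\{f^{\ast}\in B\}\leq m(E).
\]
Now (\ref{change}), Lemma \ref{coarea} and (\ref{hl}) give (\ref{main}):
\[
\int_{E}I\,d(-f^{\ast})=\int_{B}I(\mu_{f}(r))\,dr\leq\int_{\{|f|\in B\}}|\nabla f|\,d\mu
\leq\int_{0}^{m(E)}|\nabla f|^{\ast}(s)\,ds.
\]
Since $I>0$ on $(0,1)$, this shows that $d(-f^{\ast})$ vanishes on Lebesgue
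null sets. Thus $f^{\ast}$ is locally absolutely continuous and $d(-f^{\ast
})=(-f^{\ast})^{\prime}ds$. Taking the supremum over $m(E)=t$, we obtain
(\ref{ps}).

\medskip
$\mathbf{(1)\Rightarrow(3).}$ We have just proved absolute continuity. For
$0<a<b<1$, use (\ref{change}) with $E=(a,b]$ and Lemma \ref{coarea} with
$B=(f^{\ast}(b),f^{\ast}(a)]$ to get
\begin{equation}
\int_{a}^{b}(-f^{\ast})^{\prime}I\,ds\leq\int_{\{f^{\ast}(b)<|f|\leq f^{\ast}(a)\}}|\nabla f|\,d\mu. \label{mazint}
\end{equation}
Let $\Phi(s)$ be the integral in (\ref{maz}), a non-decreasing function of
$s$. When $\Phi(b)<\infty$, the right hand side of (\ref{mazint}) is
$\Phi(b)-\Phi(a)$. Hence (\ref{maz}) follows from Lebesgue's differentiation
theorem.

\medskip
$\mathbf{(3)\Rightarrow(2)}$ \textbf{and} $\mathbf{(4)\Rightarrow(2).}$ We may
assume that $|\nabla f|\in L^{1}(\mu)$. Since $I(0)=I(1)=0$ and $f^{\ast}$ is
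locally absolutely continuous, (\ref{change}) with $E=(0,1)$ reads
\[
\int_{0}^{\infty}I(\mu_{f}(r))\,dr=\int_{0}^{1}(-f^{\ast})^{\prime}I\,ds.
\]
Under (4), the last integral is at most $\int_{\Omega}|\nabla f|\,d\mu$: take
$t=1$. Under (3), it is at most $\int_{0}^{1}\Phi^{\prime}\,ds\leq\sup\Phi
\leq\int_{\Omega}|\nabla f|\,d\mu$.

\medskip
$\mathbf{(2)\Rightarrow(5).}$ Fix $r>f^{\ast}(t)$, and let $g=(|f|-r)_{+}$.
Both $g$ and $|\nabla g|$ vanish off the closed set $\{|f|\geq r\}$, which has
measure at most $t$, and $|\nabla g|\leq|\nabla f|$. By concavity, $s\leq
\frac{t}{I(t)}I(s)$ for $0\leq s\leq t$. Therefore, by (\ref{ledo}) applied to
$g$, and (\ref{hl}),
\begin{align*}
\int_{0}^{1}(f^{\ast}(s)-r)_{+}\,ds=\int_{0}^{\infty}\mu_{g}(z)\,dz
&\leq\frac{t}{I(t)}\int_{0}^{\infty}I(\mu_{g}(z))\,dz\\
&\leq\frac{t}{I(t)}\int_{0}^{t}|\nabla f|^{\ast}(s)\,ds.
\end{align*}
As $r\downarrow f^{\ast}(t)$, the left hand side increases to $t(f^{\ast\ast
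}(t)-f^{\ast}(t))$, and (\ref{osc}) follows.

\medskip
$\mathbf{(5)\Rightarrow(1).}$ We may assume that $0<\mu(A)<1$ and $\mu
^{+}(A)<\infty$. Then $t=\mu(A_{h})$ decreases to $\mu(A)$ as $h\downarrow0$.
Take $h<1/2$ so small that $t<1$. Let $f=\psi(d(\cdot,A))$, where $\psi=1$ on
$[0,h^{2}]$, $\psi=0$ on $[h-h^{2},\infty)$, and $\psi$ is affine in between.
Then $f$ is Lipschitz with constant $1/(h-2h^{2})$, and it is constant near
each point that is not in $A_{h}\setminus A$. Since $\chi_{A}\leq f\leq
\chi_{A_{h}}$, we have $f^{\ast}(t)=0$ and $f^{\ast\ast}(t)\geq\mu(A)/t$. Thus
(\ref{osc}) gives
\[
\frac{\mu(A)}{t}I(t)\leq\int_{\Omega}|\nabla f|\,d\mu\leq\frac{\mu(A_{h})-\mu(A)}{h(1-2h)}.
\]
Taking lower limits as $h\downarrow0$, we conclude that $I(\mu(A))\leq\mu
^{+}(A)$.
\end{proof}

\begin{remark}
\label{compare}In \cite{MM} the local absolute continuity of $f^{\ast}$ is
established during the proof, but is not written into (3) and (4); it is made
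explicit in later statements (cf. \cite[Theorem 1]{MMtrans}, \cite[Theorem
8]{MO}). In the setting of \cite{MM} this makes no difference. There the
isoperimetric profile of $\Omega$ is itself assumed to be admissible, and the
implication $(1)\Rightarrow(4)$, applied to the profile, shows that $f^{\ast}$
is locally absolutely continuous for every $f\in Lip(\Omega)$. The clause may
then be deleted from (3) and (4), whatever the admissible function $I$. On an
arbitrary space it has to be kept: if $\Omega$ consists of two points of mass
$1/2$, then $(f^{\ast})^{\prime}=0$ a.e. for every $f$, while (\ref{isop})
fails.
\end{remark}

\begin{remark}
Concavity was used only in $(2)\Rightarrow(5)$. Without it, (1)--(4) remain
equivalent. Indeed, the test function of the last step satisfies $\mu
(A)\leq\mu_{f}(r)\leq\mu(A_{h})$ for $0<r<1$, so inserting it in (\ref{ledo})
and letting $h\downarrow0$ gives $(2)\Rightarrow(1)$ directly.
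\end{remark}

\section{Appendix: Bibliographical notes\label{secc:notes}}

Theorem \ref{teomain} is due to Mart\'{\i}n and Milman \cite{MM}, and has
Euclidean and Gaussian predecessors in \cite{MMP} and \cite{MMgauss}.
Inequality (\ref{ledo}) goes back to Ledoux \cite{Le} in the Gaussian case,
and its equivalence with (\ref{isop}) on metric spaces to Bobkov and
Houdr\'{e} \cite{BH}. Inequality (\ref{maz}) and the method of truncation come
from the work of Maz'ya (cf. \cite{Maz}) and Talenti \cite{Ta}. For a Gaussian
P\'{o}lya-Szeg\"{o} principle in rearrangement invariant spaces see also
Cianchi and Pick \cite{CP}.

The use of $f_{h}$ and Fatou's lemma in Lemma \ref{coarea} is the argument of
\cite[Lemma 3.1]{BH}; we have only inserted the set $B$ and added a cut-off.
Localized co-area formulas and inequalities are of course familiar, and we
refer to \cite{ADG} for the metric setting. The test function in
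$(5)\Rightarrow(1)$ is the usual Lipschitz approximation of $\chi_{A}$ (cf.
\cite{BH}). We claim no novelty for $(2)\Rightarrow(5)$ either: estimating the
oscillation through a single truncation is an idea from the work of
Mart\'{\i}n and Milman (cf. \cite{MMcon}). They also point out in
\cite[Section 7]{MMsurvey} that the hypothesis that $|\nabla f|$ vanishes a.e.
on level sets can be removed by an approximation argument of E.~Milman. In the
proof above it is enough to discard the levels of positive measure.

Identity (\ref{change}) is the classical change of variables for generalized
inverses. Derivatives of rearrangements and of distribution functions are
treated as measures in \cite{CF} and \cite{BF}. Nobili and Violo \cite{NV}
prove $L^{p}$ and $BV$ P\'{o}lya-Szeg\"{o} inequalities on metric measure
spaces, including absolute continuity for Sobolev functions and a study of the
cases of equality, which we do not consider.

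Once $f^{\ast}$ is known to be absolutely continuous, (\ref{main}) is the
inequality reached at the end of steps (i)--(iv) in \cite{MM}. The
contribution of this note is to prove it first, directly for all Borel sets,
so that those steps become unnecessary.

\end{document}
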